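\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{assum}[lem]{Assumption}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title{On The Capital Distribution Of Rank-Based Models With Arbitrary Volatilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the invariant law of $d$ Brownian particles whose drifts and volatilities are assigned by rank. This law has product form only when the variances are affine in the rank. Using a variational formula we obtain estimates that are uniform in $d$ and need no relation between the volatilities. We show that the ranked particles follow the deterministic curve predicted in Stochastic Portfolio Theory (SPT), with an error of optimal order at every scale of ranks. We also show, for all stable drifts and bounded volatilities, that the top gaps are asymptotically unaffected by the parameters of distant ranks. As a consequence the Poisson--Dirichlet limit and the phase transition found by Chatterjee and Pal for equal volatilities extend to models with rank-dependent volatilities, including those with triple collisions.
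\end{abstract}

\section{Introduction and Main Results}
Let $d\geq 2$. Given drifts $g_1,\dots,g_d\in\R$ and volatilities $\sigma_1,\dots,\sigma_d>0$ we consider the competing Brownian particle system
\begin{equation}\label{eqn:model}
dY_i(t)=\sum_{k=1}^d 1_{\{r_k(Y(t))=i\}}\big(g_k\,dt+\sigma_k\,dW_i(t)\big),\qquad i=1,\dots,d,
\end{equation}
where $r_k(y)$ is the index of the $k$th largest coordinate $y_{(k)}$ of $y$. It is weakly well posed by \cite{BP}. After subtracting a common drift we may assume $\sum_k g_k=0$. Throughout, the model is \emph{stable}, meaning that
\[
\lambda_k:=-(g_1+\dots+g_k)>0,\qquad k=1,\dots,d-1.
\]
The centered ranks $\xi_k=Y_{(k)}-\frac1d\sum_iY_i$ and the gaps $Z_k=\xi_k-\xi_{k+1}$ then converge to a unique invariant law \cite{HW,PP,IPBKF}. Our results describe this law when $d$ is large. They involve the deterministic curve $y\in\R^d$ defined by
\begin{equation}\label{eqn:curve}
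y_k-y_{k+1}=\frac{\sigma_k^2+\sigma_{k+1}^2}{4\lambda_k},\qquad \sum_{k=1}^dy_k=0.
\end{equation}

The first result, Theorem~\ref{thm:shape}, states that
\begin{equation}\label{eqn:intro_shape}
\E\Big[\frac1k\sum_{j\leq k}|\xi_j-y_j|\Big]\leq \frac{C}{\sqrt k},\qquad k=1,\dots,d.
\end{equation}
The constant depends only on the bounds for the parameters in Assumption~\ref{ass:inputs}. It does not depend on $d$, the volatilities may oscillate from one rank to the next, and the order $k^{-1/2}$ is optimal. The second result, Theorem~\ref{thm:local}, holds for every stable model. It states that the parameters of the ranks beyond $m$ affect the law of the first few gaps by at most a negative power of $m$, given only an upper bound on the volatilities. Hence the top gaps converge as $d\to\infty$ whenever the parameters at each fixed rank converge to nondegenerate limits. The third result, Theorem~\ref{thm:PD}, gives a Poisson--Dirichlet limit and a phase transition for the weights $X_i=e^{Y_i}/\sum_je^{Y_j}$.

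These questions come from Stochastic Portfolio Theory (SPT), where \eqref{eqn:model} is the first-order model for log-capitalizations and $X$ is the vector of market weights \cite{F,BFK}. The model was introduced to explain why the \emph{capital distribution curve} $\log k\mapsto\log X_{(k)}$ keeps its shape over decades. Formula \eqref{eqn:curve} underlies its calibration in \cite[Chapter~5]{F} and the certainty-equivalent approximation of \cite{BFK}. The formula is known to give the mean gaps when
\begin{equation}\label{eqn:affine}
\sigma_2^2-\sigma_1^2=\dots=\sigma_d^2-\sigma_{d-1}^2,
\end{equation}
which is exactly the case in which the gaps are independent and exponential \cite{HW,PP,IPBKF}. Without \eqref{eqn:affine} there is an integral formula for the invariant law of three particles \cite{FR}, but no general formula for more.

Itkin and Larsson \cite{IL} use Dirichlet forms to construct a large class of rank-based models with a prescribed invariant density. As they explain in \cite[Section~7]{IL}, this cannot reach \eqref{eqn:model} unless the volatilities are equal, since symmetry is lost. Moreover, triple collisions appear once $k\mapsto\sigma_k^2$ fails to be concave \cite{IKS,S15}. Volatility does depend on rank in equity data, so this is a case one needs to understand.

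For equal volatilities, Chatterjee and Pal \cite{CP} found the Poisson--Dirichlet limit and the phase transition, and Reygner \cite{R} found the limit of the stationary empirical measure. Both proofs use the explicit invariant law. For volatilities that are a continuous function of $k/d$, Jourdain and Reygner \cite{JR13,JR15} obtained a capital distribution by sending $d\to\infty$ first and $t\to\infty$ afterwards; see also \cite{Sh}. That order of limits does not describe the invariant law of the finite system or its largest weights. Sarantsev \cite{S17} obtained a limit of the gaps by monotonicity when particles are added according to one fixed infinite list of parameters. This excludes the usual SPT models, in which the drifts change with $d$. To our knowledge the results above are the first to determine the stationary capital distribution, up to the top ranks, without \eqref{eqn:affine}.

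Our approach is to write $\xi_1+\dots+\xi_k$ as the value of a control problem for a simple random walk on the ranks. The controller chooses when the walk jumps, but not where. Related walks describe derivatives of reflected Brownian motion and have been used to study convergence rates \cite{BC,BB}. The point here is that the range of the walk does not depend on the control, which lets us estimate variances one dyadic scale of ranks at a time.

Section~\ref{sec:variational} gives the variational formula and Section~\ref{sec:concentration} the concentration estimates. Sections~\ref{sec:locality} and \ref{sec:shape} prove locality and \eqref{eqn:intro_shape}. Section~\ref{sec:SPT} treats market weights and two examples, and Section~\ref{sec:conclusion} records what is left open.

\subsection{Notation}
We put $\lambda_0=\lambda_d=0$ and $\delta(u)=u\wedge(d-u)$ for $u\in[0,d]$. For a path $f$ and an interval $I=[s,t]$ we write $f(I)=f(t)-f(s)$ and $|I|=t-s$, while $\osc f$ is the oscillation of $f$ on $[0,1]$. The $L^p(\P)$ norm is $\|\cdot\|_p$. In Sections~\ref{sec:variational}--\ref{sec:locality} the constants $C$ are universal and the constants $C_p$ depend only on $p$. We often use that $aY(bt)$ has parameters $(ab\lambda,a\sqrt b\,\sigma)$ for $a,b>0$. Thus dividing $\lambda$ by $\eta$ and $\sigma$ by $\bar\sigma$ multiplies the stationary positions by $\eta/\bar\sigma^2$. We refer to this as \emph{scaling}.

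\section{A Variational Formula for the Ranks}\label{sec:variational}
Whether or not triple collisions occur, the ranks satisfy
\[
dY_{(k)}=g_k\,dt+\sigma_k\,dB_k+dL_k-dL_{k-1};
\]
see \cite{BG,IPBKF}. Here the $B_k$ are independent Brownian motions, $L_0=L_d=0$, and $L_k$ is continuous, nondecreasing and grows only when $Z_k=0$. Set
\[
S_k=\xi_1+\dots+\xi_k,\qquad M^m_k=\sum_{j\leq k}\sigma_jB_j-\frac km\sum_{j\leq m}\sigma_jB_j,\qquad M_k=M_k^d.
\]
Then $S_0=S_d=0$, and for $0<k<d$,
\begin{equation}\label{eqn:skorokhod}
dS_k=dM_k-\lambda_k\,dt+dL_k,\qquad Z_k=2S_k-S_{k-1}-S_{k+1}\geq0,\qquad Z_k\,dL_k=0.
\end{equation}
In particular $k\mapsto S_k$ is concave. For any real $\lambda_k$ and any continuous path $B$, the Skorokhod problem \eqref{eqn:skorokhod} has a unique solution, which depends continuously on its initial value \cite{HR}. From now on $B$ is a two-sided Brownian motion.

For $2\leq m\leq d$ the \emph{$m$-truncation} is the model with $m$ particles and parameters $\lambda_1,\dots,\lambda_{m-1}$ and $\sigma_1,\dots,\sigma_m$, driven by $B_1,\dots,B_m$. Its drifts are $g_1,\dots,g_{m-1},\lambda_{m-1}$. We mark its quantities with a superscript $m$.

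Let $\kappa_0=k,\kappa_1,\kappa_2,\dots$ be a simple symmetric random walk on an auxiliary probability space. The symbol $\bE$ denotes expectation over the walk alone. For $k\leq m$ let $\zeta_m$ be the first $i$ with $\kappa_i\in\{0,m\}$.

\begin{defn}
A \emph{schedule} is a sequence $0=t_0\leq t_1\leq\cdots$, bounded by a constant, in which $t_{i+1}$ is a function of $(\kappa_0,\dots,\kappa_i)$. We set $\kappa(s)=\kappa_i$ for $t_i\leq s<t_{i+1}$ and $\tau_m=t_{\zeta_m}$. At a given time $t$, with $I_i=[t-t_{i+1},t-t_i]$, its \emph{value} is
\[
v^m=\bE\sum_{i<\zeta_m}\Big(M^m_{\kappa_i}(I_i)-\lambda_{\kappa_i}|I_i|\Big).
\]
\end{defn}

On $\{i<\zeta_m\}$ the conditional mean of $\kappa_{\zeta_m}$ given $\kappa_0,\dots,\kappa_i$ is $\kappa_i$. Hence for every continuous path $f$,
\begin{equation}\label{eqn:optional}
\bE\sum_{i<\zeta_m}\kappa_if(I_i)=\bE\big[\kappa_{\zeta_m}f([t-\tau_m,t])\big].
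\end{equation}
In particular $J^m:=\bE\int_0^{\tau_m}\kappa(s)ds=\bE[\kappa_{\zeta_m}\tau_m]$.

\begin{lem}\label{lem:identity}
Let $(S,L)$ solve \eqref{eqn:skorokhod} on $[t-H,t]$ and let $0<k<m\leq d$. Every schedule bounded by $H$ satisfies
\begin{equation}\label{eqn:identity}
S_k(t)-\frac kmS_m(t)=v^m+\bE\big[\kappa_{\zeta_m}\ell_m(\tau_m)\big]+\cE^m,
\end{equation}
where
\[
\ell_m(s)=\frac{(M_m-S_m)([t-s,t])}{m},\qquad
\cE^m=\bE\sum_{i<\zeta_m}\Big(L_{\kappa_i}(I_i)+\frac12Z_{\kappa_i}(t-t_{i+1})\Big).
\]
Moreover $\ell_d=0$ and $0\leq\cE^m\leq\cE^d$.
\end{lem}
\begin{proof}
On $\{i<\zeta_m\}$, \eqref{eqn:skorokhod} gives
\begin{multline*}
S_{\kappa_i}(t-t_i)-\bE\big[S_{\kappa_{i+1}}(t-t_{i+1})\mid\kappa_0,\dots,\kappa_i\big]\\
=M_{\kappa_i}(I_i)-\lambda_{\kappa_i}|I_i|+L_{\kappa_i}(I_i)+\tfrac12Z_{\kappa_i}(t-t_{i+1}).
\end{multline*}
The terms are bounded and $\bE\zeta_m<\infty$, so we may sum over $i<\zeta_m$ and take expectations. The left side becomes $S_k(t)-\bE[\kappa_{\zeta_m}S_m(t-\tau_m)]/m$. On the right side write $M_j=M_j^m+\frac jmM_m$ and apply \eqref{eqn:optional} to $M_m$. Since $\bE\kappa_{\zeta_m}=k$ we obtain \eqref{eqn:identity}. The last claims hold because $M_d=S_d=0$ and the summands of $\cE^d$ are nonnegative.
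\end{proof}

The \emph{greedy schedule} with horizon $H$ takes for $t_{i+1}$ the first $s\in[t_i,H]$ with $Z_{\kappa_i}(t-s)=0$, or $H$ if there is none. It has $L_{\kappa_i}(I_i)=0$, and therefore
\begin{equation}\label{eqn:greedy}
\cE^m\leq\frac12\bE\sum_{i<\zeta_m}Z_{\kappa_i}(t-H)=S_k(t-H)-\frac kmS_m(t-H).
\end{equation}
The equality is \eqref{eqn:identity} for the zero schedule at time $t-H$. Taking $m=d$ we conclude that
\begin{equation}\label{eqn:finite}
S(t-H)=0\quad\Longrightarrow\quad S_k(t)=\max\{v^d:\text{schedules bounded by }H\}.
\end{equation}
We now send $H\to\infty$, as in the Loynes construction for storage networks \cite{KW}.

\begin{prop}[Variational formula]\label{prop:variational}
The processes $S_k^m(t)=\sup v^m$, with the supremum over all schedules, are adapted and jointly stationary solutions of the $m$-truncations, $2\leq m\leq d$. If $\sigma_j\leq1$ for all $j$, then for $p\geq1$,
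\begin{equation}\label{eqn:moment}
\|S^m_k(t)\|_p\leq C_p\sum_{0<j<m}\frac{k\wedge j\wedge(m-j)}{\lambda_j}.
\end{equation}
\end{prop}
\begin{proof}
Call a schedule \emph{simple} if it is rational valued and constant from some deterministic index on. There are countably many simple schedules, and by dominated convergence they give the same supremum. The value of a simple schedule is an affine function of finitely many increments of $B$.

Suppose first that all volatilities equal one. By \eqref{eqn:finite}, $S^m(t)$ is the increasing limit of the solutions started from zero at time $t-H$. It therefore has the invariant law, under which $Z^m_j$ is exponential with mean $1/(2\lambda_j)$ \cite{PP}. Since $S_k^m=\sum_j(k\wedge j-kj/m)Z^m_j$, we get \eqref{eqn:moment}.

If $\sigma_j\leq1$, let $S'$ be the supremum formed with unit volatilities and the Brownian motions $\sigma_jB_j+(1-\sigma_j^2)^{1/2}B_j'$, where $B'$ is an independent copy of $B$. Conditioning the value of each simple schedule on $B$ gives $0\leq S^m_k(t)\leq\E[S_k'(t)\mid B]$, and \eqref{eqn:moment} follows. By scaling the supremum is always finite. It solves the Skorokhod problem by \eqref{eqn:finite} and continuity in the initial value. Finally, $S^m(t)$ is a fixed function of the increments of $B$ before $t$, which gives adaptedness and joint stationarity.
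\end{proof}

We work with these solutions for the rest of the paper, write $S=S^d$, and omit the time argument when it is zero. By \eqref{eqn:identity}, $\cE^d=S_k-v^d$ is the amount by which a schedule falls short of the supremum. By stationarity $\E L_k(I)=\lambda_k|I|$.

\section{Concentration of the Partial Sums}\label{sec:concentration}
In this section we assume only that
\begin{equation}\label{eqn:normal}
\sigma_j\leq1\quad\text{and}\quad\lambda_j\geq\delta(j)\qquad\text{for all }j.
\end{equation}
Let $R^m_k$ be the quantity $S^m_k$ computed with $\frac12(j\wedge(m-j))$ in place of $\lambda_j$. By \eqref{eqn:moment},
\begin{equation}\label{eqn:reference}
\|R^m_k\|_p\leq C_pk\log(em/k).
\end{equation}
Let $\mathcal D$ consist of $d$ and the powers of two not exceeding $d/2$, and define
\[
D_m=\sup_{s\geq0}\Big(\ell_m(s)-\frac s4\Big),\qquad Q_k=\sum_{m\in\mathcal D,\ m>k}\frac km\big(R_k^m+kD_m\big).
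\]
Up to an additive constant, the value $v^d$ of a simple schedule is a Wiener integral against $B$. Its integrand at time $-s$ has components
\[
h_j(s)=\sigma_j\bE\big[1_{\{j\leq\kappa(s)\}}-\kappa(s)/d;\ s<\tau_d\big].
\]
We first bound $|h|^2=\sum_j\int_0^\infty h_j(s)^2ds$ for nearly optimal schedules.

\begin{lem}\label{lem:gradient}
Consider a schedule for the walk started at $0<k<d$.
\begin{enumerate}
\item[(i)] If $k<m\leq d$ and $\lambda_j\geq j$ for $j<m$, then $v^m\leq R_k^m-J^m/2$ and $J^m\leq4(R^m_k+kD_m+\cE^d)$.
\item[(ii)] We have $|h|^2\leq C(Q_k+\cE^d)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The first bound holds since $\lambda_j-\frac12(j\wedge(m-j))\geq j/2$. The left side of \eqref{eqn:identity} is nonnegative by concavity, and $\bE[\kappa_{\zeta_m}\ell_m(\tau_m)]\leq kD_m+J^m/4$. This gives the second bound.

(ii) Put $T_m=\int_0^{\tau_m}\delta(\kappa(s))ds$. For $m\leq d/2$ we have $\bE T_m=J^m$ and (i) applies. For $m=d$ we have $0\leq S_k\leq R_k^d-\frac12\bE T_d+\cE^d$. Hence
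\begin{equation}\label{eqn:time}
\bE T_m\leq4(R_k^m+kD_m+\cE^d),\qquad m\in\mathcal D,\ m>k.
\end{equation}
For integers $0\leq a,b\leq d$,
\[
\sum_{j=1}^d\Big(1_{\{j\leq a\}}-\frac ad\Big)\Big(1_{\{j\leq b\}}-\frac bd\Big)=a\wedge b-\frac{ab}d\leq\delta(a)\wedge\delta(b).
\]
Run an independent copy of the walk with the same schedule, and mark its quantities with a prime. The last display gives $|h|^2\leq\bE[T_d\wedge T_d']$. Let $\bar\kappa=\max_{i\leq\zeta_d}\kappa_i$. The event $\{\bar\kappa'\geq r\}$ has probability $k/r$ for $k\leq r\leq d$. Bounding $T_d\wedge T_d'$ by means of the walk with the smaller maximum, we get
\[
|h|^2\leq2\bE[T_d;\ \bar\kappa'\geq\bar\kappa]=2\bE[T_d\,k/\bar\kappa].
\]
Let $m$ be the least element of $\mathcal D$ exceeding $\bar\kappa$, or $m=d$ if $\bar\kappa=d$. Then $m>k$, $T_d=T_m$ and $\bar\kappa\geq m/4$. Thus $|h|^2\leq8\sum_{m\in\mathcal D,\,m>k}\frac km\bE T_m$, and \eqref{eqn:time} finishes the proof.
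\end{proof}

We will use the Gaussian Poincar\'e inequality in $L^p$ \cite{Pisier} in the following form. If $F$ is the maximum of finitely many Wiener integrals, each shifted by a constant, and $h^*$ is the integrand of a maximizer, then
\begin{equation}\label{eqn:poincare}
\|F-\E F\|_p\leq C_p\big\||h^*|\big\|_p.
\end{equation}
Together with Lemma~\ref{lem:gradient} this bounds the fluctuations of $S$ in terms of the $D_m$. The next lemma leads to a bound in the other direction. Set
\[
V_p=\max_{0<k<d}k^{-1/2}\|S_k-\E S_k\|_p,
\]
which is finite by \eqref{eqn:moment}.

\begin{lem}\label{lem:osc}
For $p\geq4$ and $1\leq m\leq d$, the variable $O_m=m^{-1}\osc S_m$ satisfies $\|O_m\|_p\leq C_p(1+V_p)m^{-1/4}$.
\end{lem}
\begin{proof}
We have $O_d=0$. Let $m<d$ and $n=(32m)\wedge d$, and divide $[0,1]$ into $m$ equal cells. For a cell $I$, start the $n$-particle system with $\lambda=0$ from zero at the left endpoint of $I$, and let $G_I$ be the maximum over $I$ of its $m$th partial sum. That partial sum is at most $\sqrt m$ times the Euclidean norm of the vector of particles. The named particles are martingales with volatility at most one, so the Burkholder--Davis--Gundy inequality gives $\|G_I\|_p\leq C_p\sqrt{mn|I|}\leq C_p\sqrt m$.

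Let $s\leq t$ lie in $I$. Apply \eqref{eqn:identity} and \eqref{eqn:greedy}, with $(m,n)$ in place of $(k,m)$, to the greedy schedule with horizon $t-s$. Since $\lambda\geq0$, \eqref{eqn:finite} shows that $v^n\leq G_I$. We obtain
\begin{align*}
S_m(t)-S_m(s)&\leq G_I+\frac1n\bE\Big[\kappa_{\zeta_n}\Big(S_n(t-\tau_n)-S_n(s)+M_n([t-\tau_n,t])\Big)\Big]\\
&\leq G_I+m\big(O_n+n^{-1}\osc M_n\big).
\end{align*}
This bounds $S_m$ on $I$ from above in terms of its value at the left endpoint, and from below in terms of its value at the right endpoint. Therefore
\[
O_m\leq\frac2m\max_{0\leq i\leq m}|S_m(i/m)-\E S_m|+\frac2m\max_IG_I+\frac2n\osc M_n+2O_n.
\]
A maximum of $m+1$ variables costs a factor $(m+1)^{1/p}\leq2m^{1/4}$ in $L^p$, and $M_n$ has variance rate at most $n$. Hence $\|O_m\|_p\leq C_p(1+V_p)m^{-1/4}+2\|O_n\|_p$. Since $2\cdot32^{-1/4}<1$, the claim follows by iteration.
\end{proof}

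We can now close the estimate. For later use define
\[
\Xi_m=\sup_{s\geq0}\frac{|\ell_m(s)|}{1+s},\qquad U(x)=\sum_{j=1}^d(\xi_j-x)^+=\max_{0\leq k\leq d}(S_k-kx).
\]

\begin{thm}[Concentration]\label{thm:concentration}
Assume \eqref{eqn:normal}. For $p\geq1$, $1\leq k,m\leq d$ and $x\in\R$,
\begin{align}
\|S_k-\E S_k\|_p&\leq C_p\sqrt k,\label{eqn:conc_S}\\
\|\Xi_m\|_p+\|D_m\|_p&\leq C_pm^{-1/4},\label{eqn:conc_D}\\
\Var U(x)&\leq C\big(1+\E\,\#\{j:\xi_j\geq x\}\big).\label{eqn:conc_U}
\end{align}
\end{thm}
\begin{proof}
We may take $p\geq4$. Enumerate the simple schedules, starting with the zero schedule, and let $F_n$ be the largest of the first $n$ values $v^d$. Then $0\leq F_n\uparrow S_k$, and a schedule attaining $F_n$ has $\cE^d=S_k-F_n$. Apply \eqref{eqn:poincare} and Lemma~\ref{lem:gradient}(ii) and let $n\to\infty$. This gives $\|S_k-\E S_k\|_p^2\leq C_p\|Q_k\|_{p/2}$. By \eqref{eqn:reference} it follows that
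\begin{equation}\label{eqn:loop}
V_p^2\leq C_p\big(1+\max_m\|D_m\|_{p/2}\big).
\end{equation}
Next set
\[
\Omega=\sup_{s\geq0}\frac{|S_m([-s,0])|}{m(1+s)^{1/3}},\qquad \Theta=\sup_{s\geq0}\frac{|M_m([-s,0])|}{m(1+s)^{2/3}}.
\]
Split the first supremum over the intervals $[i,i+1]$. Stationarity, Lemma~\ref{lem:osc} and $\sum_i(1+i)^{-p/3}<\infty$ give $\|\Omega\|_p\leq C_p(1+V_p)m^{-1/4}$. Since $M_m$ is a Brownian motion with variance rate at most $m$, we have $\|\Theta\|_q\leq C_qm^{-1/2}$ for every $q$. Maximizing over $s$ shows that
\begin{equation}\label{eqn:D}
\Xi_m\leq\Omega+\Theta,\qquad 0\leq D_m\leq C(\Omega+\Omega^{3/2}+\Theta+\Theta^3).
\end{equation}
Now \eqref{eqn:loop} gives $V_p^2\leq C_p(1+V_p)^{3/2}$, and so $V_p\leq C_p$. This is \eqref{eqn:conc_S}. As $p$ was arbitrary, \eqref{eqn:D} yields \eqref{eqn:conc_D}.

By scaling, \eqref{eqn:conc_S} also applies to $R_k^m$. With \eqref{eqn:reference} and \eqref{eqn:conc_D} this gives $Q_k\leq Ck+Q_k'$ for some $Q_k'\geq0$ with $\|Q_k'\|_{12}\leq Ck^{3/4}$. Then $\E(Q_k'-k)^+\leq k^{-11}\E(Q_k')^{12}\leq Ck^{-2}$. Hence $Q_*=\sum_k(Q_k'-k)^+$ satisfies
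\[
\E Q_*\leq C,\qquad Q_k\leq Ck+Q_*\quad\text{for all }k.
\]
Write $U(x)$ as the supremum of $v^d-kx$ over starting points $k$ and simple schedules, with $v^d=0$ for $k\in\{0,d\}$. Approximate it by finite maxima $F_n$ as before. A pair attaining $F_n$ has $\cE^d\leq U(x)-F_n$. For large $n$ its starting point maximizes $S_k-kx$, and is therefore at most $\#\{j:\xi_j\geq x\}$. Thus \eqref{eqn:conc_U} follows from \eqref{eqn:poincare} with $p=2$, Lemma~\ref{lem:gradient}(ii) and the reverse Fatou lemma.
\end{proof}

\section{Locality of the Top Ranks}\label{sec:locality}
We now compare an arbitrary stable model with its truncations. If $\lambda_j/j$ is bounded below we use the previous section. If $\lambda_j/j$ is small for some $j$, then little force is transmitted through the $j$th gap, and we cut the system there. In the three lemmas below we assume that all volatilities are at most one.

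\begin{lem}\label{lem:strong}
If $\eta>0$ and $\lambda_j\geq\eta j$ for all $j<d$, then $\E|Z_k-Z^m_k|\leq Ck\eta^{-1}m^{-1/5}$ for $0<k<m\leq d$.
\end{lem}
\begin{proof}
By scaling take $\eta=1$. Put $\hat S_k=S_k-\frac kmS_m$. The middle term on the right of \eqref{eqn:identity} has absolute value at most $\Xi_m(k+J^m)$. A schedule with $\cE^d\leq\epsilon$ therefore gives $\hat S_k\leq S_k^m+\Xi_m(k+J^m)+\epsilon$. A schedule with $v^m\geq S_k^m-\epsilon\geq-\epsilon$ gives $\hat S_k\geq S_k^m-\Xi_m(k+J^m)-\epsilon$. In both cases $J^m\leq4(R_k^m+kD_m+\epsilon)$ by Lemma~\ref{lem:gradient}(i). Let $\epsilon\downarrow0$ and use the Cauchy--Schwarz inequality, \eqref{eqn:reference} and \eqref{eqn:conc_D} to get
\[
\E|\hat S_k-S^m_k|\leq Ckm^{-1/4}\log(em).
\]
Both variables vanish for $k\in\{0,m\}$. Taking second differences in $k$ proves the claim.
\end{proof}

Write $\tilde L_i(t)=L_i(t)-\lambda_it$. Define $\tilde L^j_i$ in the same way for the $j$-truncation, with $\tilde L^j_j=0$. The next lemma is a version of the $L^1$ contraction principle for nonlinear diffusion equations.

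\begin{lem}\label{lem:cut}
For $2\leq j\leq d$ and $0\leq i\leq j$, the expected total variation of $F_i=\tilde L_i-\tilde L^j_i$ on $[0,t]$ is at most $2it\lambda_j/j$.
\end{lem}
\begin{proof}
For $0<i<j$ the difference $\Delta_i=Z_i-Z_i^j$ is continuous and of finite variation, with
\begin{equation}\label{eqn:Delta}
d\Delta_i=2dF_i-dF_{i-1}-dF_{i+1}.
\end{equation}
On $\{\Delta_i>0\}$ we have $dL_i=0$ and so $dF_i\leq0$. Likewise $dF_i\geq0$ on $\{\Delta_i<0\}$. The measure $d\Delta_i$ vanishes on the level set $\{\Delta_i=0\}$, so there $2|dF_i|\leq|dF_{i-1}|+|dF_{i+1}|$. In all three cases
\[
d|\Delta_i|\leq|dF_{i-1}|+|dF_{i+1}|-2|dF_i|.
\]
Integrate over $[0,t]$ and take expectations. The left side vanishes by joint stationarity, so the expected total variation of $F_i$ is convex in $i$. It is zero at $i=0$ and at most $2\lambda_jt$ at $i=j$.
\end{proof}

\begin{lem}\label{lem:diffusive}
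If $\lambda_1,\dots,\lambda_k\geq1$, then $\E|\tilde L_k([0,t])|\leq Ck\sqrt t$ for $t>k^2$. Consequently $\P(Z_k>0\text{ on }[0,t])\leq Ck/\sqrt t$ for all $t>0$.
\end{lem}
\begin{proof}
Let $\eta=t^{-1/2}<1/k$ and let $j\leq d$ be the first index with $\lambda_j<\eta j$. Then $j>k$. By \eqref{eqn:conc_S} and scaling, $\|S^j_k-\E S^j_k\|_2\leq C\sqrt k/\eta$. Since $d\tilde L^j_k=dS_k^j-dM^j_k$, we get $\E|\tilde L_k^j([0,t])|\leq C\sqrt{kt}$. By Lemma~\ref{lem:cut}, passing to $\tilde L_k$ adds at most $2k\eta t=2k\sqrt t$. If $Z_k>0$ on $[0,t]$ then $\tilde L_k([0,t])\leq-t$. So the second claim follows from Markov's inequality when $t>k^2$, and it is trivial otherwise.
\end{proof}

\begin{thm}[Locality]\label{thm:local}
There is a universal constant $C$ such that every stable model satisfies
\[
\E\bigg[1\wedge\frac{\min_{i\leq k}\lambda_i}{\max_{i\leq d}\sigma_i^2}\,|Z_k-Z_k^m|\bigg]\leq Ck\,m^{-1/20},\qquad 0<k<m\leq d.
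\]
\end{thm}
\begin{proof}
By scaling assume $\min_{i\leq k}\lambda_i=\max_i\sigma_i=1$. Put $\eta=m^{-3/20}$. We may assume $k\eta<1$, as otherwise the bound is trivial. Let $j\leq d$ be the first index with $\lambda_j<\eta j$, so that $j>k$.

Fix $j\leq n\leq d$. Lemma~\ref{lem:cut} and \eqref{eqn:Delta}, applied to the $n$-truncation, show that $Z^n_k-Z^j_k$ has expected total variation at most $8k\eta t$ on $[0,t]$. If both $Z^n_k$ and $Z^j_k$ have a zero in $[0,t]$, then so does their difference. In that case its absolute value at time zero is at most its total variation. Lemma~\ref{lem:diffusive} with $t=\eta^{-2/3}$ now gives
\[
\E\big[1\wedge|Z_k^n-Z_k^j|\big]\leq8k\eta t+Ck/\sqrt t\leq Ckm^{-1/20}.
\]
If $j\leq m$, use this with $n=d$ and with $n=m$. If $j>m$, use it with $n=d$, and apply Lemma~\ref{lem:strong} to the $j$-truncation to get $\E|Z_k^j-Z_k^m|\leq Ck\eta^{-1}m^{-1/5}=Ckm^{-1/20}$.
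\end{proof}

\begin{cor}[Large-market limit]\label{cor:limit}
Consider stable models with $d\to\infty$ and uniformly bounded volatilities. Suppose that $\lambda_k\to\lambda_k^*\in(0,\infty)$ and $\sigma_k\to\sigma_k^*>0$ for each fixed $k$. Then the finite-dimensional distributions of $(Z_1,Z_2,\dots)$ converge to a law that depends only on $(\lambda^*,\sigma^*)$. If $\sigma_k^*=\sigma$ for all $k$, the limiting gaps are independent exponentials with means $\sigma^2/(2\lambda_k^*)$.
\end{cor}
\begin{proof}
Build all the models on the same Brownian motions, and let $Z^{*,m}$ be the gaps of the $m$-particle model with parameters $(\lambda^*,\sigma^*)$. By Theorem~\ref{thm:local}, $Z_k^{*,m}$ is Cauchy in probability as $m\to\infty$. Call its limit $Z_k^*$.

By Proposition~\ref{prop:variational}, $S^m_k$ is a convex function of $(\lambda,\sigma)\in(0,\infty)^{2m-1}$. Almost surely it is finite at every rational point, and hence it is continuous. So for fixed $m$ the gaps of the $m$-truncations converge to $Z^{*,m}$ as $d\to\infty$. Theorem~\ref{thm:local} is uniform in $d$, and therefore $Z_k\to Z_k^*$ in probability. The last claim follows from the product formula of \cite{PP} for $Z^{*,m}$.
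\end{proof}

\section{The Shape of the Stationary Configuration}\label{sec:shape}
Theorem~\ref{thm:concentration} says that the configuration is concentrated, but not where. To locate it we impose the following bounds.

\begin{assum}\label{ass:inputs}
For some $K\geq1$ we have $K^{-1}\leq\sigma_k\leq K$ for $k\leq d$, and $|g_k|\leq K$ and $\lambda_k\geq\delta(k)/K$ for $k<d$.
\end{assum}

The last drift $g_d$ may be of order $d$, as it is in the Atlas model. In this section Assumption~\ref{ass:inputs} is in force, and positive constants $c,C$ depend only on $K$. We will use that $\lambda_k\leq Kk$ and
\begin{equation}\label{eqn:lipschitz}
|\lambda_j-\lambda_l|\leq K^2\lambda_l\frac{|j-l|}{\delta(l)},\qquad 0\leq j\leq d,\quad 0<l<d.
\end{equation}
For $j<d$ this follows from $|\lambda_j-\lambda_l|\leq K|j-l|$, and for $j=d$ from $\delta(l)\leq d-l$.

Let $2a_j=(1-2/d)\sigma_j^2+d^{-2}\sum_i\sigma_i^2$ be the variance rate of $\xi_j$. Then $c\leq a_j\leq C$ and $|a_j-\sigma_j^2/2|\leq C/d$. Let $A$ be the linear interpolation on $[0,d]$ of $A(k)=a_1+\dots+a_k$. Define $N(x)=\#\{j:\xi_j>x\}$ and
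\[
\nu(x)=\E N(x),\qquad\phi(x)=\E A(N(x)),\qquad\rho(x)=\E|N(x)-\nu(x)|.
\]
Note that $\phi$ is comparable to $\nu$, and $A(d)-\phi$ to $d-\nu$. The next lemma uses the evolution of the empirical distribution function, which also underlies the hydrodynamic limits in \cite{Sh,JR13}.

\begin{lem}\label{lem:energy}
The function $\phi$ is Lipschitz, with
\begin{equation}\label{eqn:ode}
\phi'(x)=-\E\lambda_{N(x)}\quad\text{a.e.}
\end{equation}
Moreover, for all $x\in\R$,
\begin{equation}\label{eqn:energy}
\Var U(x)\leq C\big(1+\delta(\nu(x))\big),\qquad\int_{x+1}^{x+2}\Var N\leq C\int_x^{x+3}\big(1+\delta(\nu)\big).
\end{equation}
\end{lem}
\begin{proof}
Apply Tanaka's formula to each $(\xi_j-x)^+$ and sum over $j$. The reflection terms cancel because $\xi_j=\xi_{j+1}$ on the support of $dL_j$. We get
\[
dU(x)=-\lambda_{N(x)}\,dt+d\Lambda^x+\sum_k1_{\{N(x)=k\}}dM_k,
\]
where $\Lambda^x$ is half the sum of the local times of the $\xi_j$ at $x$. The martingale term has variance rate at most $K^2\delta(N(x))$. The occupation formula reads
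\[
\int_\R\int_0^1\psi(t,x)\,d\Lambda^x(t)\,dx=\sum_ja_j\int_0^1\psi(t,\xi_j(t))\,dt.
\]
By stationarity $\E\Lambda^x([0,1])=\E\lambda_{N(x)}$. Integrating this over $x\in(x_1,x_2]$ gives $\phi(x_1)-\phi(x_2)=\int_{x_1}^{x_2}\E\lambda_N$, which is \eqref{eqn:ode}. In particular the laws of the $\xi_j$ have no atoms. Since $U(x)+xd=\sum_j(x-\xi_j)^+$, the bound on $\Var U$ follows from \eqref{eqn:conc_U}, applied after scaling to both $Y$ and $-Y$.

Now let $\bar U=U-\E U$, so that $\partial_x\bar U=-(N-\nu)$, and fix $\chi\in C_c^1(\R)$. Apply It\^o's formula to $\bar U(x)^2$, integrate against $\chi^2$ and take expectations. By stationarity and the concavity of $\delta$,
\[
0\leq-\int\chi^2\Cov(U,\lambda_N)+\E\sum_ja_j(\chi^2\bar U)(\xi_j)+C\int\chi^2\delta(\nu).
\]
For a compactly supported Lipschitz function $f$ we have $\sum_ja_jf(\xi_j)=\int f'A(N)$. Taking $f=\chi^2\bar U$ gives
\begin{equation}\label{eqn:caccioppoli}
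\int\chi^2\Cov(N,A(N))\leq2\int\chi\chi'\Cov(U,A(N))-\int\chi^2\Cov(U,\lambda_N)+C\int\chi^2\delta(\nu).
\end{equation}
The bounds on the slopes of $A$ give $\Cov(N,A(N))\geq c\Var N$ and $\Var A(N)\leq C\Var N$. Next write $\lambda_N=\lambda_{N\wedge(d-1)}-\lambda_{d-1}1_{\{N=d\}}$. We have $U(x)\geq-xd$, with equality on $\{N(x)=d\}$, so $\Cov(U,1_{\{N=d\}})\leq0$. Since $k\mapsto\lambda_{k\wedge(d-1)}$ is $K$-Lipschitz, it follows that
\[
-\Cov(U,\lambda_N)\leq K(\Var U\,\Var N)^{1/2}.
\]
Young's inequality turns \eqref{eqn:caccioppoli} into
\[
\int\chi^2\Var N\leq C\int\big(\chi^2+(\chi')^2\big)\big(\Var U+\delta(\nu)\big).
\]
Choose $\chi$ equal to one on $[x+1,x+2]$ and supported in $[x,x+3]$.
\end{proof}

\begin{lem}\label{lem:rho}
There is $d_0=d_0(K)$ such that $\int_x^\infty\rho\leq C\sqrt{1+\nu(x)}$ for all $d\geq d_0$ and $x\in\R$.
\end{lem}
\begin{proof}
From $\lambda_N\geq N(d-N)/(Kd)$ we get $\E\lambda_N\geq(\nu(d-\nu)-\Var N)/(Kd)$. Suppose that $1/2\leq\nu(x)\leq d/2$. As $\nu$ is nonincreasing, \eqref{eqn:energy} gives $\int_{x+1}^{x+2}\Var N\leq C\nu(x)$. Then \eqref{eqn:ode} gives
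\[
\phi(x)-\phi(x+2)\geq\int_{x+1}^{x+2}\E\lambda_N\geq c\phi(x+2)-\frac Cd\phi(x).
\]
For large $d_0$ this implies $\phi(x+2)\leq\theta\phi(x)$ with $\theta=\theta(K)<1$.

Now take any $x$ with $\nu(x)\leq d/2$, and let $n\geq0$ be the first integer with $\nu(x+n)<1/2$. The geometric decay just proved shows that
\[
\int_{x+1}^{x+n+1}\rho\leq C\sum_{0\leq i<n}\sqrt{\nu(x+i)}\leq C\sqrt{\nu(x)}.
\]
Since $\P(U(x+n)=0)\geq1/2$, we have $(\E U(x+n))^2\leq2\Var U(x+n)\leq C$. Hence $\int_{x+n}^\infty\rho\leq2\int_{x+n}^\infty\nu=2\E U(x+n)\leq C$. Altogether,
\[
\int_{x+1}^\infty\rho\leq C\sqrt{1+\nu(x)}\qquad\text{if }\nu(x)\leq d/2.
\]
The same argument with $d-N$, $A(d)-\phi$ and $U(x)+xd$ gives $\int_{-\infty}^{x-1}\rho\leq C\sqrt d$ if $\nu(x)\geq d/2$. Take a point with $\nu(x)=d/2$ and use \eqref{eqn:energy} on $[x-1,x+1]$ to obtain $\int_\R\rho\leq C\sqrt d$. Thus $\int_x^\infty\rho\leq C\sqrt{1+\nu(x-1)}$ for every $x$. Finally $|\phi'|\leq K\nu\leq C\phi$, so $\nu(x-1)\leq C\nu(x)$ by Gronwall's lemma.
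\end{proof}

\begin{thm}[Shape]\label{thm:shape}
Under Assumption~\ref{ass:inputs} there is $C=C(K)$ such that, with $y$ given by \eqref{eqn:curve},
\[
\E\sum_{j\leq k}|\xi_j-y_j|\leq C\sqrt k,\qquad k=1,\dots,d.
\]
\end{thm}
\begin{proof}
For $d<d_0$ this follows from \eqref{eqn:moment}, so let $d\geq d_0$. The function $u=A^{-1}\circ\phi$ decreases continuously from $d$ to $0$. It satisfies $\nu\leq Cu$ and $|u-\nu|\leq C|\E A(N)-A(\nu)|\leq C\rho$. Choose $b_1>\dots>b_d$ with $u(b_j)=j-1/2$. Put $b_0=\infty$, $b_{d+1}=-\infty$ and
\[
\epsilon_l=\int_{b_{l+1}}^{b_l}\E|N(x)-l|\,dx,\qquad l=0,\dots,d.
\]
On $(b_{l+1},b_l)$ the integer $l$ is nearest to $u$, so $|N-l|\leq2|N-u|$ and hence $\E|N-l|\leq C\rho$. Lemma~\ref{lem:rho} gives $\sum_{l\leq k}\epsilon_l\leq C\sqrt k$ for $1\leq k\leq d$. Summing over dyadic ranges of $l$, with the convention $k/0=\infty$, we find
\begin{equation}\label{eqn:weighted}
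\sum_{l=0}^d\Big(1\wedge\frac kl\Big)\epsilon_l\leq C\sqrt k.
\end{equation}
Both $\xi$ and $b$ are ordered, and $|N\wedge k-l\wedge k|\leq(1\wedge\frac kl)|N-l|$. Therefore
\begin{equation}\label{eqn:xi_b}
\E\sum_{j\leq k}|\xi_j-b_j|=\sum_{l=0}^d\int_{b_{l+1}}^{b_l}\E|N(x)\wedge k-l\wedge k|\,dx\leq C\sqrt k.
\end{equation}

It remains to compare $b$ with $y$. For $0<l<d$, \eqref{eqn:ode} gives
\[
\int_{b_{l+1}}^{b_l}\E\lambda_{N}=A(l+\tfrac12)-A(l-\tfrac12)=\frac{a_l+a_{l+1}}2,
\]
which is within $C/d$ of $\lambda_l(y_l-y_{l+1})$. By \eqref{eqn:lipschitz},
\[
|(b_l-b_{l+1})-(y_l-y_{l+1})|\leq C\frac{\epsilon_l+1/d}{\delta(l)}.
\]
Let $n=\lceil d/2\rceil$ and $z=b_n-y_n$. The $l$th gap lies between the ranks $j$ and $n$ for at most $(1\wedge\frac kl)\delta(l)$ indices $j\leq k$. Hence \eqref{eqn:weighted} gives $\sum_{j\leq k}|b_j-y_j-z|\leq C\sqrt k$. With \eqref{eqn:xi_b} we obtain $\E\sum_{j\leq k}|\xi_j-y_j-z|\leq C\sqrt k$. Since $\xi$ and $y$ both sum to zero, the case $k=d$ shows that $|z|\leq C/\sqrt d$. Thus $k|z|\leq C\sqrt k$, and the theorem follows.
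\end{proof}

\begin{remark}
The order $\sqrt k$ is attained when all volatilities are equal. In that case $\sum_{j\leq k}(\xi_j-y_j)=S_k-\E S_k$ is a sum of independent centered exponentials. For $k\leq d/2$ the first $k$ of them each have variance at least $c$. Its fourth moment is comparable to its squared variance, so its $L^1$ norm is at least $c\sqrt k$.
\end{remark}

\begin{cor}\label{cor:uniform}
For $0<\epsilon\leq1$ and $k\geq1$,
\[
\P\Big(\max_{k\leq j\leq d/2}|\xi_j-y_j|>\epsilon\Big)\leq C\epsilon^{-2}k^{-1/2}.
\]
Moreover, $\max_{j\leq d/2}|\xi_j-y_j|$ is tight over all models satisfying Assumption~\ref{ass:inputs} with a given $K$.
\end{cor}
\begin{proof}
If $j\leq d/2$ and $|l-j|\leq j/2$, then $|y_l-y_j|\leq C|l-j|/j$. Suppose that $|\xi_j-y_j|>\epsilon$. As $\xi$ is ordered, at least $c\epsilon j$ indices $l\leq2j$ then have $|\xi_l-y_l|>\epsilon/2$. By Theorem~\ref{thm:shape} and Markov's inequality, this happens for some $j\in[n,2n]$ with probability at most $C\epsilon^{-2}n^{-1/2}$. Sum over $n=k,2k,4k,\dots$. For tightness take $\epsilon=1$ and $k$ large, and use Theorem~\ref{thm:shape} for the indices $j<k$.
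\end{proof}

\section{Stochastic Portfolio Theory}\label{sec:SPT}
We turn to the stationary ranked market weights and their certainty-equivalent approximation from \cite{BFK}, namely
\[
X_{(k)}=\frac{e^{\xi_k}}{\sum_je^{\xi_j}},\qquad\pi_k=\frac{e^{y_k}}{\sum_je^{y_j}}.
\]
In this section we consider a sequence of stable models with $d\to\infty$. Whenever Assumption~\ref{ass:inputs} is imposed, $K$ is the same for all of them.

\begin{prop}\label{prop:CE}
Under Assumption~\ref{ass:inputs}, the variables $\max_{k\leq d/2}|\log(X_{(k)}/\pi_k)|$ are tight. If in addition $\pi_1\to0$, then $\sum_k|X_{(k)}-\pi_k|\to0$ in probability.
\end{prop}
\begin{proof}
Let $n=\lfloor d/2\rfloor$. The indices $j\leq n$ carry at least a third of each of the sums $\sum_je^{\xi_j}$ and $\sum_je^{y_j}$. So the first claim follows from Corollary~\ref{cor:uniform}.

For the second it suffices that $\sum_j|e^{\xi_j}-e^{y_j}|/\sum_je^{y_j}\to0$ in probability. For fixed $k$, the indices $j<k$ contribute at most $k\pi_1$ times a tight variable. The indices $k\leq j\leq n$ contribute at most $e^\epsilon-1$, except with probability $C\epsilon^{-2}k^{-1/2}$. The indices $j>n$ contribute at most $n^{-1}e^{|\xi_n-y_n|}\sum_j|\xi_j-y_j|$, which tends to zero by Theorem~\ref{thm:shape}. Let $d\to\infty$, then $k\to\infty$, and then $\epsilon\downarrow0$.
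\end{proof}

When the largest weights do not vanish they remain random. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. For $0<\alpha<1$, the Poisson--Dirichlet law $\mathrm{PD}(\alpha)$ is the law of $(\Gamma_k^{-1/\alpha}/\sum_j\Gamma_j^{-1/\alpha})_{k\geq1}$.

\begin{thm}[Phase transition]\label{thm:PD}
Suppose that the volatilities are uniformly bounded above and away from zero, and that $g_k\to-g<0$ and $\sigma_k\to\sigma$ for each fixed $k$. Put $\alpha=2g/\sigma^2$.

If $\alpha\geq1$, then $X_{(1)}\to0$ in probability. If $\alpha<1$, then $(X_{(1)},\dots,X_{(d)},0,\dots)$ converges in law in $\ell^1$ to $\mathrm{PD}(\alpha)$ under either of the following conditions:
\begin{enumerate}
\item[(a)] $\limsup_{d\to\infty}\max_{k<d}2\lambda_k/(\sigma_1^2+\dots+\sigma_k^2)<1$;
\item[(b)] Assumption~\ref{ass:inputs} holds and $\lim_{n\to\infty}\limsup_{d\to\infty}\sum_{k>n}e^{y_k-y_1}=0$.
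\end{enumerate}
\end{thm}

The Poisson--Dirichlet limit in \cite{CP} assumes unit volatilities and $\limsup_d\max_k(-g_k)\leq g<1/2$. This is a special case of (a).

\begin{proof}
The variables $\log(\Gamma_{k+1}/\Gamma_k)$ are independent exponentials with means $1/k$. By Corollary~\ref{cor:limit} it follows that, for each $n$,
\begin{equation}\label{eqn:fdd}
(e^{\xi_k-\xi_1})_{k\leq n}\ \Longrightarrow\ \big((\Gamma_1/\Gamma_k)^{1/\alpha}\big)_{k\leq n}.
\end{equation}
If $\alpha\geq1$ then $\sum_k\Gamma_k^{-1/\alpha}=\infty$ a.s., so $X_{(1)}\to0$. If $\alpha<1$ the series converges, and it remains to show that
\begin{equation}\label{eqn:tail}
\lim_{n\to\infty}\limsup_{d\to\infty}\P\Big(\sum_{k>n}e^{\xi_k-\xi_1}>\epsilon\Big)=0,\qquad\epsilon>0.
\end{equation}
Under (b) this follows from the tightness in Corollary~\ref{cor:uniform}, because for large $d$ the indices $n<k\leq d/2$ carry at least a third of the sum.

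Assume (a). Choose $\beta<q<1$ such that $2\lambda_k\leq\beta\sum_{j\leq k}\sigma_j^2$ for all $k$ and all large $d$. Constants below do not depend on $d$. Set
\[
F=\frac1q\log\sum_ke^{qY_{(k)}},\qquad w_k=e^{q(Y_{(k)}-F)},\qquad H=F-Y_{(1)}.
\]
The process $H$ is stationary, nonnegative and bounded for each $d$. The martingale part of $F$ has variance rate at most $C$, and its drift is
\[
b=\sum_kw_k\Big(g_k+\frac q2\sigma_k^2(1-w_k)\Big).
\]
The $w_k$ are decreasing, so summation by parts gives $-\frac\beta2\sum_kw_k\sigma_k^2\leq\sum_kw_kg_k\leq0$. Hence $|b|\leq C$. Since $w_k\leq e^{-qH}$, there are also $c,r_0>0$ such that $b\geq c$ whenever $H\geq r_0$.

We have $dY_{(1)}=\sigma_1dB_1+d\tilde L_1$ and $\lambda_1\to g$. Thus $\E|H([0,s])|\leq C(1+s)$ for all $s$. By Lemma~\ref{lem:diffusive} and scaling, $\E|Y_{(1)}([0,t])|\leq C\sqrt t$ for large $t$. For $r>r_0$, convexity and stationarity give
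\[
\E\big[H([0,t]);\,H(0)>r\big]\leq\E(H(t)-r)^+-\E(H(0)-r)^+=0.
\]
Consequently, for large $t$,
\[
C\sqrt t\geq\E\Big[\int_0^tb\,ds;\,H(0)>r\Big]\geq ct\,\P(H(0)>r)-C\int_0^t\P\big(|H([0,s])|>r-r_0\big)ds.
\]
It follows that $\P(H(0)>r)\leq Ct^{-1/2}+Ct/(r-r_0)$. Choosing first $t$ and then $r$ large shows that $H(0)$ is tight. Finally,
\[
\sum_{k>n}e^{\xi_k-\xi_1}\leq e^{(1-q)(\xi_n-\xi_1)}e^{qH(0)},
\]
and so \eqref{eqn:tail} follows from \eqref{eqn:fdd}.
\end{proof}

\subsection{Mean-Field Atlas Models}
Let $\gamma:[0,1]\to\R$ and $s:[0,1]\to(0,\infty)$ be continuous. Assume that $\int_0^1\gamma=0$, that $\int_0^u\gamma<0$ for $0<u<1$, and that $\gamma(0)<0<\gamma(1)$. As in \cite{JR15}, take
\[
g_k=\gamma(k/d)-\frac1d\sum_j\gamma(j/d),\qquad\sigma_k=s(k/d).
\]
Assumption~\ref{ass:inputs} holds for large $d$, and $\alpha=2|\gamma(0)|/s(0)^2$. By continuity at zero, for each $\epsilon>0$ and all large $d$ we have
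\[
|y_j-y_k-\alpha^{-1}\log(k/j)|\leq\epsilon\log(k/j)+C_\epsilon,\qquad j\leq k\leq d/2.
\]
If $\alpha<1$ this gives condition (b), so the stationary weights converge to $\mathrm{PD}(\alpha)$ for every volatility profile $s$. If $\alpha\geq1$ it gives $\pi_1=d^{1/\alpha-1+o(1)}$, so by Proposition~\ref{prop:CE},
\[
\frac{\log X_{(1)}}{\log d}\to\frac1\alpha-1\qquad\text{in probability.}
\]
If $\alpha>1$, then Proposition~\ref{prop:CE} and dominated convergence show that $u\mapsto d\cdot X_{(\lceil ud\rceil)}$ converges in $L^1(0,1)$, in probability, to the probability density proportional to
\[
\exp\bigg(\int_{1/2}^u\frac{s(v)^2}{2\int_0^v\gamma}\,dv\bigg).
\]
Up to the direction in which ranks are counted, this is the capital density that \cite{JR15} obtains by taking the limits in $d$ and $t$ in the opposite order.

\subsection{Atlas Models with Irregular Volatilities}
Let $g_k=-g<0$ for $k<d$ and $g_d=(d-1)g$, so that $\lambda_k=gk$. Let $\sigma_1,\sigma_2,\dots$ be any fixed sequence bounded above and away from zero. By Corollary~\ref{cor:limit} the stationary gaps converge in law to a sequence $Z^*$. By the tightness in Corollary~\ref{cor:uniform},
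\[
\sup_{k\geq1}\bigg|\sum_{j\leq k}\Big(Z_j^*-\frac{\sigma_j^2+\sigma_{j+1}^2}{4gj}\Big)\bigg|<\infty\qquad\text{a.s.}
\]
Suppose that $k^{-1}\sum_{j\leq k}\sigma_j^2\to\bar\sigma^2$. Summation by parts then shows that the limiting capital distribution curve has asymptotic slope $-\bar\sigma^2/(2g)$. Thus a Pareto law holds, and its exponent depends on the volatilities only through the average variance. This covers periodic volatilities and almost every realization of bounded ergodic ones.

\section{Conclusion}\label{sec:conclusion}
Neither reversibility nor an explicit invariant density is needed to determine the capital distribution of a large first-order model. The curve \eqref{eqn:curve} remains accurate for irregular volatilities, and the Poisson--Dirichlet limit depends on the volatilities only through their value at the top. Triple collisions play no part in the proofs. Theorem~\ref{thm:local} also supports, for first-order models, the practice of fitting only the largest stocks and letting the last drift stand in for the rest of the market; compare \cite[Section~3.3]{IL24}.

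Several questions are not answered here. We have not tried to optimize the exponent $1/20$. Away from the top we control sums of many gaps, but we do not identify the law of a single gap. We have no formula for the limit in Corollary~\ref{cor:limit} when the limiting volatilities are unequal. Finally, the variational formula requires coefficients that depend on rank alone. It does not cover the name-dependent and state-dependent coefficients of \cite{IPBKF,IL,IL24}.

\end{document}
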